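\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{\bf The Limits of Uniform Marginals in Colonel Blotto Games\\ with a Majority Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the symmetric Colonel Blotto game, a player who maximizes the expected number of fields won should give each field a uniformly distributed amount. With three fields, the same strategies solve Borel's original game, in which the aim is to win a majority of the fields. The majority game with five or more fields is unsolved. We determine exactly how far the classical solution extends. For any number of fields and any zero-sum objective that depends on the number of fields won, a strategy with uniform marginals is optimal if and only if the objective is linear and nondecreasing on the attainable counts. The plurality and majority games therefore have no optimal strategy in common once there are five fields. Among electoral colleges without ties, uniform marginals of any widths are optimal only for three-field majority rule. The failure does not vanish in large games. Against the best strategy with uniform marginals, an opponent wins with probability tending to $e^{-1/2}\approx0.607$ for an odd number of fields and to $3/(2e)\approx0.552$ for an even number. We do not construct an optimal strategy for the majority game, and that problem remains open.
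\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose two parties have equal budgets to divide among $n$ voters. They announce their divisions at the same time, and each voter supports the party that offers her more. Every deterministic division can be beaten, so the parties must randomize. This is the Colonel Blotto game of Borel (1921), with voters in the role of battlefields.

If a party maximizes its expected number of votes, its payoff is a sum over voters and depends only on the marginal distributions of the rival's offers. This \emph{plurality game} is well understood. It is optimal to make each offer uniform between zero and twice the per capita budget, and to couple the offers so that they exhaust the budget. Such couplings were constructed by Borel and Ville (1938), Gross and Wagner (1950), Laslier and Picard (2002) and Weinstein (2012). Roberson (2006) proved that the marginals are unique. For voters of unequal weight, the solutions of Gross and Wagner (1950), Laslier (2002) and Thomas (2018) again have uniform marginals.

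In an election, however, the prize goes to the party with a majority. The payoff of this \emph{majority game} depends on the joint distribution of the offers. With three voters the two games coincide (see Laslier, 2005, for three groups of unequal size). Beyond the small cases where they coincide, the majority game is a long-standing open problem (Kovenock and Roberson, 2012). Szentes and Rosenthal (2003) solved related auctions that require a supermajority, but not the simple-majority case with five or more objects.

There are reasons to hope that some plurality equilibrium solves the majority game as well. Uniform marginals leave the coupling free, and the uniform distribution is also the two-party equilibrium when there is a continuum of voters (Myerson, 1993). Whether vote maximization and the pursuit of victory lead to the same behavior is an old question (Aranson, Hinich and Ordeshook, 1974). Laffond, Laslier and Le Breton (1994) showed that they need not do so for specially constructed preferences over finitely many policies.

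In this paper, we settle this question for the division of a budget (Section~\ref{sec:char}). We consider every zero-sum objective that depends on the number of voters won, and we prove that no coupling of uniform marginals is optimal unless the objective is plurality itself. In particular, the plurality and majority games have no common optimal strategy for any $n\ge5$. We then allow arbitrary voting rules without ties, including electoral colleges, and uniform marginals of arbitrary widths. Three-voter majority rule is the only case in which such a strategy is optimal.

We next ask whether uniform marginals become approximately optimal in large electorates (Section~\ref{sec:large}). They do not, and we find the exact limiting loss. An opponent can always win with probability close to $e^{-1/2}$ when $n$ is odd and large, and close to $3/(2e)$ when $n$ is even and large. One simple coupling holds every opponent to these values for all $n$.

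These results fall short of solving the majority game. They exclude the whole class of strategies to which the classical solutions belong, but they do not identify what replaces it.

\section{Examples of Majority Games}\label{sec:examples}

Two small cases show where the difficulty begins. Throughout, each party has the budget $n/2$, so that the classical marginals are uniform on $[0,1]$. We write $X$ for a random division with these marginals.

\subsection{Three Voters}

Let $n=3$ and let the opponent offer $y$. The budgets are equal and ties have probability zero, so the opponent wins either one voter or two. His probability of winning the election is therefore his expected number of votes minus one. It equals
\[
\sum_{i=1}^3\min(y_i,1)-1\le\frac12 .
\]
Every coupling of the uniform marginals is optimal.

\subsection{Five Voters}\label{sec:five}

Let $n=5$, and let the opponent offer $(1,\tfrac34,\tfrac34,0,0)$. He wins the first voter almost surely, and he needs both of the next two. His probability of winning is
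\[
\Prob\bigl(X_2<\tfrac34,\ X_3<\tfrac34\bigr)=\tfrac12+\Prob\bigl(X_2>\tfrac34,\ X_3>\tfrac34\bigr).
\]
To defend against every permutation of this division, $X$ can never have two coordinates above $3/4$. But the number $N$ of such coordinates has mean $5/4$. Since $\E\binom N2\ge\E N-1=1/4$, one of the ten pairs exceeds $3/4$ jointly with probability at least $1/40$. Whatever the coupling, the opponent can win with probability at least $21/40$.

\section{Characterizing the Objectives Solved by Uniform Marginals}\label{sec:char}

The second example isolates one nonlinear term of the payoff and shows that no coupling makes it vanish. We now carry out this argument for all objectives.

\subsection{Setup}

Fix $n\ge3$ and let
\[
\Delta=\Bigl\{x\in\R_+^n:\ \sum_i x_i=n/2\Bigr\}.
\]
A \emph{strategy} is the distribution of a random vector $X\in\Delta$. If the opponent chooses $y\in\Delta$, he wins the voters in $\{i:y_i>X_i\}$, and we denote their number by $W(y,X)$. Ties are decided by fair coins. They have probability zero against all the strategies studied below.

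\begin{definition}[Uniform Strategy]
A strategy is \emph{uniform} if every $X_i$ is uniformly distributed on $[0,1]$.
\end{definition}

An \emph{objective} is a function $\psi:\{0,\ldots,n\}\to\R$ with $\psi(n-k)=-\psi(k)$. A party that wins $k$ voters receives $\psi(k)$. Plurality is $\psi(k)=k-n/2$, and majority is $\psi(k)=\operatorname{sign}(k-n/2)$. The game is symmetric and zero-sum, which motivates the following definition.

\begin{definition}[Optimal Strategy]
A strategy is \emph{optimal} for $\psi$ if $\E\,\psi(W(y,X))\le0$ for every $y\in\Delta$.
\end{definition}

Against a uniform strategy we have, for every $y\in\Delta$,
\begin{equation}\label{eq:basic}
1\le W(y,X)\le n-1\ \text{ almost surely},\qquad \E\,W(y,X)=\sum_i\min(y_i,1).
\end{equation}
Thus the values $\psi(0)$ and $\psi(n)$ play no role.

\subsection{Objectives That Count Voters}

\begin{theorem}[Uniform Strategies Solve Only Plurality]\label{thm:anon}
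Let $n\ge3$ and let $\psi$ be an objective. The following are equivalent:
\begin{enumerate}
\item some uniform strategy is optimal for $\psi$;
\item every uniform strategy is optimal for $\psi$;
\item there is $\lambda\ge0$ such that $\psi(k)=\lambda(k-n/2)$ for $1\le k\le n-1$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:anon}. It locates the nonlinearity of $\psi$ that is closest to $n/2$ and builds a division that triggers this nonlinearity and no other. The defender would escape if the triggering event could be given probability zero. Lemma~\ref{lem:subset} shows that uniform marginals make this impossible.

Roberson (2006) proved that, with equal budgets and $n\ge3$, the optimal strategies of the plurality game are exactly the uniform strategies. Majority satisfies the third condition of Theorem~\ref{thm:anon} when $n\in\{3,4\}$. It violates that condition when $n\ge5$, because then two different counts above $n/2$ are at most $n-1$. This gives the following consequence.

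\begin{corollary}[Plurality and Majority]\label{cor:disjoint}
For $n\in\{3,4\}$, every optimal strategy of the plurality game is optimal in the majority game. For $n\ge5$, none is.
\end{corollary}

\begin{remark}[Small Departures from Plurality]
Theorem~\ref{thm:anon} places no condition on the size of the nonlinearity. For $n\ge5$, adding an arbitrarily small bonus for winning the election to the vote count destroys every plurality equilibrium.
\end{remark}

\subsection{Electoral Colleges}

We now allow voters to differ in importance. A \emph{decisive voting rule} is a family $\cW$ of subsets of $\{1,\ldots,n\}$ that is closed under taking supersets and contains exactly one of $A$ and $A^c$ for every $A$. Its members are called \emph{winning}. Every weighted majority rule that cannot produce a tie is of this form. A strategy is optimal for $\cW$ if no $y\in\Delta$ captures a winning set with probability above $1/2$.

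In the weighted plurality game, the width of each uniform marginal is proportional to the voter's weight. We allow any widths.

\begin{theorem}[Uniform Marginals under Decisive Voting Rules]\label{thm:simple}
Let $\cW$ be a decisive voting rule on $n\ge3$ voters. Let $X$ be a strategy with $X_i$ uniform on $[0,c_i]$, where every $c_i>0$. The following are equivalent:
\begin{enumerate}
\item $X$ is optimal for $\cW$;
\item $n=3$, $\cW$ is simple majority rule, and $c_1=c_2=c_3=1$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:simple}. Divisions that gamble on a single voter already force $\cW$ to be simple majority rule and the widths to be equal. Theorem~\ref{thm:anon} then applies.

\section{The Cost of Uniform Marginals in Large Electorates}\label{sec:large}

The advantage found in Section~\ref{sec:five} is small, and one might expect it to disappear as $n$ grows. We show that it converges to a positive constant.

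\subsection{The Limiting Loss}

Let a tied election be decided by a fair coin. The opponent's probability of winning is
\[
\Pi(y,X)=\Prob\bigl(W(y,X)>n/2\bigr)+\tfrac12\,\Prob\bigl(W(y,X)=n/2\bigr).
\]
Define
\[
e_n=\inf_{X\text{ uniform}}\ \sup_{y\in\Delta}\ \Pi(y,X),
\qquad
\kappa_n=\begin{cases}e^{-1/2}&\text{if $n$ is odd},\\[2pt] 3/(2e)&\text{if $n$ is even}.\end{cases}
\]
An optimal strategy would hold the opponent to $1/2$.

\begin{theorem}[Sharp Limiting Loss]\label{thm:limit}
For every $n\ge3$,
\[
\kappa_n-3n^{-1/3}\ \le\ e_n\ \le\ \kappa_n .
\]
\end{theorem}

The proof is given in Appendix~\ref{app:limit}. For the lower bound, the opponent courts a bare majority and ignores everyone else. He offers $1$ to most of these voters and spreads the shortfall in his budget over a small random subset of them. That subset is too small for the defender to make its losses mutually exclusive.

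\subsection{An Asymptotically Best Uniform Strategy}\label{sec:best}

The upper bound is attained by a classical coupling. Split the voters into pairs, with one triple if $n$ is odd, and treat the groups independently.
\begin{itemize}
\item A pair receives $(V,1-V)$, with $V$ uniform on $[0,1]$.
\item The triple receives $(U,\ U+\tfrac12,\ 1-2U)$ or $(U+\tfrac12,\ U,\ 1-2U)$ according to a fair coin, with $U$ uniform on $[0,\tfrac12]$.
\end{itemize}
Call the resulting uniform strategy $X^\ast$. This way of coupling uniform variables to have a constant sum is well known; see Gaffke and R\"uschendorf (1981). We need the following property.

\begin{proposition}[Vote Counts against $X^\ast$]\label{prop:pb}
For every $p\in[0,1]^n$, the number of coordinates with $X_i^\ast<p_i$ has the distribution of a sum of independent Bernoulli variables.
\end{proposition}

The proof is given in Appendix~\ref{app:pb}. Proposition~\ref{prop:pb} turns the opponent's problem into an extremal problem for independent trials with a fixed mean, which we solve in Lemma~\ref{lem:extremal}.

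\section{Concluding Remarks}

Uniform marginals solve the Blotto game because they make the expected vote count linear in the offers. We have shown that the freedom to choose their coupling cannot accommodate any nonlinear objective in that count. For majority rule the loss persists in large electorates. In particular, no sequence of finite-electorate strategies with exactly the marginals of Myerson's (1993) continuum equilibrium is asymptotically optimal.

The main question left open is to find an optimal strategy for the majority game with $n\ge5$. By Corollary~\ref{cor:disjoint}, its marginals must differ from the classical ones, so the marginals and the coupling have to be determined together. The exact value of $e_n$ for finite $n\ge5$ is also unknown.

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aranson, P. H., Hinich, M. J. and Ordeshook, P. C. (1974). Election goals and strategies: Equivalent and nonequivalent candidate objectives. \emph{American Political Science Review} 68, 135--152.

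Barbour, A. D. and Hall, P. (1984). On the rate of Poisson convergence. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 95, 473--480.

Borel, \'E. (1921). La th\'eorie du jeu et les \'equations int\'egrales \`a noyau sym\'etrique. \emph{Comptes Rendus de l'Acad\'emie des Sciences} 173, 1304--1308.

Borel, \'E. and Ville, J. (1938). \emph{Applications aux jeux de hasard}. Gauthier-Villars.

Gaffke, N. and R\"uschendorf, L. (1981). On a class of extremal problems in statistics. \emph{Mathematische Operationsforschung und Statistik, Series Optimization} 12, 123--135.

Gross, O. and Wagner, R. (1950). A continuous Colonel Blotto game. RAND Memorandum RM-408.

Hamza, K. (1995). The smallest uniform upper bound on the distance between the mean and the median of the binomial and Poisson distributions. \emph{Statistics \& Probability Letters} 23, 21--25.

Hoeffding, W. (1956). On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics} 27, 713--721.

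Jogdeo, K. and Samuels, S. M. (1968). Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Annals of Mathematical Statistics} 39, 1191--1195.

Kovenock, D. and Roberson, B. (2012). Conflicts with multiple battlefields. In \emph{The Oxford Handbook of the Economics of Peace and Conflict}. Oxford University Press.

Laffond, G., Laslier, J.-F. and Le Breton, M. (1994). Social-choice mediators. \emph{American Economic Review} 84, 448--453.

Laslier, J.-F. (2002). How two-party competition treats minorities. \emph{Review of Economic Design} 7, 297--307.

Laslier, J.-F. (2005). Party objectives in the ``divide a dollar'' electoral competition. In \emph{Social Choice and Strategic Decisions}. Springer.

Laslier, J.-F. and Picard, N. (2002). Distributive politics and electoral competition. \emph{Journal of Economic Theory} 103, 106--130.

Myerson, R. B. (1993). Incentives to cultivate favored minorities under alternative electoral systems. \emph{American Political Science Review} 87, 856--869.

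Robbins, H. (1955). A remark on Stirling's formula. \emph{American Mathematical Monthly} 62, 26--29.

Roberson, B. (2006). The Colonel Blotto game. \emph{Economic Theory} 29, 1--24.

Szentes, B. and Rosenthal, R. W. (2003). Beyond chopsticks: Symmetric equilibria in majority auction games. \emph{Games and Economic Behavior} 45, 278--295.

Thomas, C. (2018). $N$-dimensional Blotto game with heterogeneous battlefield values. \emph{Economic Theory} 65, 509--544.

Weinstein, J. (2012). Two notes on the Blotto game. \emph{The B.E. Journal of Theoretical Economics} 12.
\par}

\appendix
\section{Mathematical Proofs}

\subsection{Subset Lemma}

\begin{lemma}[A Cheap Subset]\label{lem:subset}
Let $X$ be a uniform strategy and let $2\le j\le n-3$. There is a set $J$ of $j$ voters with
\[
\Prob\Bigl(\sum_{i\in J}X_i<\frac{j-1}{2}\Bigr)>0 .
\]
\end{lemma}

\begin{proof}
Suppose not, and put $r=n-j\ge3$. Almost surely, any $j$ coordinates sum to at least $(j-1)/2$. Taking complements, any $r$ coordinates sum to at most $(r+1)/2$.

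Hence at most $j-1$ coordinates lie below $s=(j-1)/(2j)$, and at most $r-1$ lie above $(r+1)/(2r)$. Taking expectations gives
\[
\frac{n(j-1)}{2j}\le j-1,\qquad \frac{n(r-1)}{2r}\le r-1 .
\]
So $n\le2j$ and $n\le2r$. Since $j+r=n$, we have $j=r\ge3$, and both displayed inequalities are equalities.

It follows that, almost surely, exactly $j-1$ coordinates lie below $s$, exactly $j-1$ lie above $1-s$, and two lie in between. The coordinates below $s$ have expected sum $ns^2/2=(j-1)^2/(4j)$. The two middle coordinates have expected sum $n(1-2s)/2=1$, so the smaller one has mean at most $1/2$. The $j$ smallest coordinates therefore have expected sum at most
\[
\frac{(j-1)^2}{4j}+\frac12<\frac{j-1}{2}.
\]
The last inequality is equivalent to $j^2-2j-1>0$, which holds for $j\ge3$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:anon}}\label{app:anon}

Statement 3 implies statement 2 by Equation~\eqref{eq:basic}. Statement 2 implies statement 1 because the uniform strategy $X^\ast$ of Section~\ref{sec:best} exists. It remains to derive statement 3 from statement 1.

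Let $X$ be uniform and optimal. Put $\theta=1/2$ if $n$ is odd and $\theta=1$ if $n$ is even. Define
\[
\lambda=\frac{\psi(n/2+\theta)}{\theta},\qquad D(k)=\psi(k)-\lambda(k-n/2).
\]
Then $D(n-k)=-D(k)$, and $D(k)=0$ whenever $|k-n/2|\le\theta$. By Equation~\eqref{eq:basic},
\begin{equation}\label{eq:D}
\E\,\psi(W(y,X))=\E\,D(W(y,X))\qquad\text{for all }y\in\Delta\cap[0,1]^n .
\end{equation}

Suppose that $D$ does not vanish on $\{1,\ldots,n-1\}$. Let $d>0$ be the smallest number such that $n/2+d$ is an integer and $D(n/2+d)\ne0$. Then $3/2\le d\le n/2-1$. So $j=2d-1$ is an integer with $2\le j\le n-3$.

We first claim that for every uniform strategy $X'$ there is $y\in\Delta\cap[0,1]^n$ such that
\begin{equation}\label{eq:claim}
\E\,D(W(y,X'))=q\,D(n/2+d)\qquad\text{for some }q>0 .
\end{equation}
Take $J$ from Lemma~\ref{lem:subset}, applied to $X'$. The marginals have no atoms, so the support of $(X_i')_{i\in J}$ contains a point $x$ with all $x_i<1$ and $\sum_{i\in J}x_i<(j-1)/2$. Choose $t\in(0,1)$ so that the numbers
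\[
y_i=x_i+t(1-x_i),\qquad i\in J,
\]
sum to $(j-1)/2=d-1$. Since $y_i>x_i$ for all $i\in J$, the event that $X_i'<y_i$ for all $i\in J$ has some probability $q>0$.

Offer $1$ to $a=n/2-d+1$ voters outside $J$, and $0$ to the rest. There are enough voters, because $a+j=n/2+d\le n-1$. The offers sum to $a+d-1=n/2$. Almost surely,
\[
n/2-d+1=a\ \le\ W(y,X')\ \le\ a+j=n/2+d .
\]
On this range $D$ vanishes except at the upper endpoint, which is reached with probability $q$. This proves Equation~\eqref{eq:claim}.

If $D(n/2+d)>0$, apply the claim to $X'=X$. By Equation~\eqref{eq:D}, $X$ is not optimal.

If $D(n/2+d)<0$, apply the claim to $X'=\mathbf 1-X$, which is also a uniform strategy. The vector $\mathbf 1-y$ lies in $\Delta\cap[0,1]^n$, and $W(\mathbf 1-y,X)=n-W(y,X')$ almost surely. So $\mathbf 1-y$ earns $-qD(n/2+d)>0$ against $X$, and again $X$ is not optimal.

Hence $D$ vanishes on $\{1,\ldots,n-1\}$. Finally, the division $(n/2,0,\ldots,0)$ wins exactly one voter and earns $\lambda(1-n/2)$. Optimality forces $\lambda\ge0$. \qed

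\subsection{Proof of Theorem~\ref{thm:simple}}\label{app:simple}

Statement 2 implies statement 1 by Theorem~\ref{thm:anon}. For the converse, let $X$ be optimal and write $c(A)=\sum_{i\in A}c_i$. Taking expectations in the budget constraint gives $\sum_ic_i=n$. The opponent may leave part of his budget unspent, since spending it can only enlarge the set he wins.

If $c(A)\le n/2$, the opponent can offer $c_i$ to each $i\in A$ and capture $A$ almost surely. So every winning set has $c(A)>n/2$. Because $\cW$ is decisive, every other set has $c(A)<n/2$.

Call $i\in A$ \emph{critical} if $A$ is winning and $A\setminus\{i\}$ is not. In that case the excess $g=c(A)-n/2$ lies in $(0,c_i)$. Offer $c_i-g$ to $i$, and offer $c_l$ to every other $l\in A$. This costs $n/2$ and captures $A$ with probability $1-g/c_i$. Optimality gives $g\ge c_i/2$.

The voter $i$ is also critical in $A^c\cup\{i\}$, and the excess of that set is $c_i-g$. The same argument gives $c_i-g\ge c_i/2$. Therefore
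\begin{equation}\label{eq:critical}
c(A)-n/2=c_i/2\qquad\text{whenever $i$ is critical in $A$.}
\end{equation}

In a minimal winning set every member is critical, so all its members have the same width. Any two winning sets intersect. Hence all voters who belong to some minimal winning set have the same width.

Suppose that a voter $l$ belongs to no minimal winning set. Take a minimal winning set $A$ and a voter $i\in A$. Then $i$ is critical both in $A$ and in $A\cup\{l\}$. Equation~\eqref{eq:critical} gives $c_l=0$, a contradiction.

Thus $c_i=1$ for all $i$. No set has $c(A)=n/2$, so $n$ is odd and $\cW$ is simple majority rule. By Theorem~\ref{thm:anon}, $n=3$. \qed

\subsection{Proof of Proposition~\ref{prop:pb}}\label{app:pb}

The groups are independent, so it suffices to treat one group. We allow Bernoulli variables with parameter $0$ or $1$.

For a pair, the count is $\mathbf 1\{V<p_1\}+\mathbf 1\{V>1-p_2\}$. It lies almost surely in $\{0,1\}$ if $p_1+p_2\le1$, and in $\{1,2\}$ otherwise. Either way it is a constant plus a Bernoulli variable.

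For the triple, let $K$ be the count and put $s=p_1+p_2+p_3=\E K$. The law of the triple is invariant under $x\mapsto\mathbf 1-x$, as one sees by replacing $U$ with $\frac12-U$ and reversing the coin. We may therefore assume $s\le3/2$. Then $K\le2$, because the coordinates of the triple sum to $3/2$.

Write $\pi_k=\Prob(K=k)$, so that
\[
\pi_1=s-2\pi_2,\qquad \pi_0=1-s+\pi_2 .
\]
The polynomial $\pi_0+\pi_1z+\pi_2z^2$ is a product of Bernoulli generating functions if $\pi_1^2\ge4\pi_0\pi_2$. Substituting, this condition becomes $\pi_2\le s^2/4$.

Put $b=(1-p_3)/2\le1/2$. The probability that all three coordinates exceed their thresholds is $\pi_0=\ell_1+\ell_2$, where
\[
\ell_1=\bigl(b-\max\{p_1,\ p_2-\tfrac12\}\bigr)_+,\qquad
\ell_2=\bigl(b-\max\{p_2,\ p_1-\tfrac12\}\bigr)_+ .
\]
There are two cases.
\begin{enumerate}
\item Both terms are positive. Then $p_1,p_2<1/2$, so $\pi_0=2b-p_1-p_2=1-s$ and $\pi_2=0$.
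\item At most one term is positive. Each maximum is at least $(p_1+p_2-\frac12)/2$, so $\pi_0\le3/4-s/2$. Then $\pi_2\le s/2-1/4\le s^2/4$.
\end{enumerate}
In both cases the condition holds. \qed

\subsection{Extremal Lemma for Independent Trials}

We use four published facts.
\begin{itemize}
\item[(F1)] (Hoeffding, 1956.) Fix the number of independent Bernoulli trials and the mean of their sum $S$. For any function $f$, the maximum of $\E f(S)$ is attained when all the parameters other than $0$ and $1$ are equal.
\item[(F2)] (Hamza, 1995.) The median of a binomial distribution is within $\ln2$ of its mean.
\item[(F3)] (Jogdeo and Samuels, 1968.) Let $Z\sim\Bin(r,s/r)$ with integers $1\le s<r$. Define $z$ by $\Prob(Z<s)+z\,\Prob(Z=s)=1/2$. Then $z\ge1/2$ if $r\le2s$, and $z>1/3$ if $r>2s$.
\item[(F4)] (Stirling's formula with the bounds of Robbins, 1955.) For integers $1\le s<r$ and every $q\in[0,1]$,
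\[
\Prob\bigl(\Bin(r,q)=s\bigr)\le\sqrt{\frac1{2\pi}\Bigl(\frac1s+\frac1{r-s}\Bigr)} .
\]
\end{itemize}
By (F4), the probability on the left is at most $1/2$ when $r\ge3$. For $r=2$ and $s=1$ this is immediate.

\begin{lemma}[Exceeding the Mean]\label{lem:extremal}
Let $S$ be a sum of independent Bernoulli variables and let $m$ be an integer.
\begin{enumerate}
\item[(a)] If $\E S=m+1/2$, then $\Prob(S\ge m+1)\le e^{-1/2}$.
\item[(b)] If $\E S=m$, then $\Prob(S>m)+\frac12\Prob(S=m)\le3/(2e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), we may assume that $S$ is an integer constant minus a variable $Z\sim\Bin(r,q)$.

\emph{Part (a).} We must bound $\Prob(Z\le s)$ when $rq=s+1/2$ and $0\le s\le r-1$.

If $s=0$, the probability is $(1-\frac1{2r})^r\le e^{-1/2}$. If $s=r-1$, it is $1-(1-\frac1{2r})^r\le1/2$.

Otherwise $1\le s\le r-2$. Put $F(\mu)=\Prob(\Bin(r,\mu/r)\le s)$. By (F2) and continuity, $F(s+\ln2)\le1/2$. Also,
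\[
-F'(\mu)=\Prob\bigl(\Bin(r-1,\mu/r)=s\bigr)\le1/2 .
\]
Hence
\[
F(s+\tfrac12)\le\tfrac12+\tfrac12\bigl(\ln2-\tfrac12\bigr)<0.6<e^{-1/2}.
\]

\emph{Part (b).} We must bound $H=\Prob(Z<s)+\frac12\Prob(Z=s)$ when $rq=s$ is an integer.

If $s\in\{0,r\}$, then $H=1/2$. If $1\le s<r\le2s$, then $H\le1/2$ by (F3). So assume $s\ge1$ and $r\ge2s+1$, and put $x=1/r$. We use the following bound, valid for $0<u<1$:
\begin{equation}\label{eq:series}
\Bigl(\frac1u-1\Bigr)\ln(1-u)=-1+\sum_{l\ge1}\frac{u^l}{l(l+1)}\le-1+\frac u2+\frac{u^2}{6(1-u)} .
\end{equation}
\begin{enumerate}
\item Let $s=1$. Then $H=\frac32(1-x)^{r-1}(1-\frac23x)$. Equation~\eqref{eq:series} with $u=x\le1/2$ gives $(r-1)\ln(1-x)\le-1+\frac23x$. Hence $H\le3/(2e)$.

\item Let $s=2$, so that $x\le1/5$. Then
\[
H=4(1-2x)^{r-2}(1-v),\qquad v=\tfrac94x-x^2\ge2x .
\]
Equation~\eqref{eq:series} with $u=2x$ gives $(r-2)\ln(1-2x)\le-2+2x+\frac{20}9x^2$. Moreover, $\ln(1-v)\le-v-v^2/2\le-\frac94x-x^2$. Adding the two bounds,
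\[
\ln(H/4)\le-2-\tfrac14x+\tfrac{11}9x^2\le-2 .
\]
Hence $H\le4e^{-2}<3/(2e)$.

\item Let $s\ge3$, so that $r-s\ge4$. By (F3) and (F4),
\[
H\le\frac12+\frac16\,\Prob(Z=s)\le\frac12+\frac16\sqrt{\frac7{24\pi}}<0.551<\frac3{2e}.
\]
\end{enumerate}
This covers all cases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}\label{app:limit}

We first prove the upper bound. Let $y\in\Delta$. Lowering each offer above $1$ to $1$ does not change $W(y,X^\ast)$, almost surely. Raising other offers can only increase it. We may therefore assume that $y\in\Delta\cap[0,1]^n$. By Proposition~\ref{prop:pb}, $W(y,X^\ast)$ is then distributed as a sum of independent Bernoulli variables with mean $n/2$. Lemma~\ref{lem:extremal} gives $\Pi(y,X^\ast)\le\kappa_n$.

We next prove the lower bound. Let $X$ be any uniform strategy. Put $\theta=1/2$ if $n$ is odd and $\theta=1$ if $n$ is even, so that $t=n/2+\theta$ is the size of a bare majority. Let $j=\lceil n^{1/3}\rceil\le t$.

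The opponent draws a uniformly random set $J$ of $j$ voters, independently of $X$. He offers $1-\theta/j$ to each member of $J$, offers $1$ to $t-j$ further voters, and offers $0$ to the rest. This costs $t-\theta=n/2$. Almost surely he wins $t-Z$ voters, where
\[
Z=\#\{i\in J:X_i>1-\theta/j\}.
\]
His probability of winning is $\E f(Z)$, where
\[
f(z)=\begin{cases}\mathbf 1\{z=0\}&\text{if $n$ is odd},\\ \mathbf 1\{z=0\}+\frac12\mathbf 1\{z=1\}&\text{if $n$ is even}.\end{cases}
\]

Let $N=\#\{i:X_i>1-\theta/j\}$, counted over all $n$ voters. Uniformity gives $\E N=n\theta/j$. Given $X$, the variable $Z$ is hypergeometric. Its total variation distance from $\Bin(j,N/n)$ is at most $j^2/(2n)$, which bounds the chance of a repetition when sampling with replacement. The distance from $\Bin(j,q)$ to the Poisson distribution with mean $jq$ is at most $q$ (Barbour and Hall, 1984).

Let $h(\mu)$ be the expectation of $f$ under the Poisson distribution with mean $\mu$. Since $0\le f\le1$,
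\[
\E f(Z)\ \ge\ \E\,h(jN/n)-\frac{j^2}{2n}-\frac\theta j .
\]
For odd $n$ we have $h(\mu)=e^{-\mu}$. For even $n$ we have $h(\mu)=e^{-\mu}(1+\mu/2)$, with $h''(\mu)=\mu e^{-\mu}/2$. Both functions are convex on $[0,\infty)$, so Jensen's inequality gives
\[
\E\,h(jN/n)\ge h(\theta)=\kappa_n .
\]
Since $n^{1/3}\le j\le2n^{1/3}$, the two error terms sum to at most $3n^{-1/3}$. Some realization of $J$ does at least as well as the average. Hence $\sup_y\Pi(y,X)\ge\kappa_n-3n^{-1/3}$. \qed

\end{document}
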